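\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\End}{End}

\title[Infinite string bricks: a short proof]{Infinite string bricks over the double-Kronecker algebra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20, 16D80, 68R15}
\keywords{String module, Brick, Sturmian word, Gentle algebra}

\begin{document}

\begin{abstract}
Deaconu, Mousavand and Paquette classified the infinite string bricks over the double-Kronecker gentle algebra in terms of Sturmian words. We give a short proof of the full classification, which starts from the definitions, works over any field, and treats all one-sided strings at once. We then apply the same argument to some other gentle algebras.
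\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and outline}

A \emph{brick} is a nonzero module all of whose nonzero endomorphisms are invertible. Over a gentle algebra, many modules are encoded by words, and it is natural to ask which words give bricks. The answers have turned out to involve some classical objects of combinatorics. For instance, certain band bricks correspond to perfectly clustering words \cite{DL+}.

For infinite strings, the basic example is due to Deaconu, Mousavand and Paquette \cite[Theorem 4.10]{DMP}. They show that, over the double-Kronecker algebra, the double-infinite string bricks are given by Sturmian words, and the one-sided ones by characteristic Sturmian words preceded by a short prefix that depends on the starting vertex. Their proof uses Galois coverings to reduce to graph maps, and then several characterizations of Sturmian words from \cite{Lo}. The strings starting at the source or the sink need a separate and longer argument, involving the density of an irrational rotation and perturbations of a line. More recently, Kuber and Sengupta \cite{KS} used automata to recover the cases of double-infinite strings and of strings starting at the middle vertex. They take the graph map criterion and two characterizations of Sturmian words as input.

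Our aim is to prove the whole classification without any of these tools. We write an endomorphism as a matrix at the middle vertex, and find that its $n$-th diagonal is governed by the places where the word differs from its shift by $n$. The module is a brick exactly when these differences never stop and alternate in sign. For a double-infinite word, summing the differences gives the definition of a Sturmian word. For a one-sided word, whatever its starting vertex, summing them gives the condition
\[
g(m+n)-g(m)-g(n)\in\{0,1\},
\]
whose aperiodic solutions are the functions $g(n)=\lfloor n\theta\rfloor$ with $\theta$ irrational. No outside result is used in the proof.

Section \ref{sec:words} contains what we need on words, and Section \ref{sec:strings} fixes the notation for string modules. The classification is proved in Section \ref{sec:DK}, which closes with a discussion of related earlier ideas. Section \ref{sec:kiss} is not needed for the classification. There we apply the method to the more general configuration of \cite[Section 5]{DMP}, where it leads to a correction for left-infinite words.

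\section{Some combinatorics on marked words}\label{sec:words}

\subsection{Sturmian words and characteristic words}
We consider words in two letters $a$ and $b$, which we identify with the numbers $a=0$ and $b=1$. The \emph{weight} of a finite word is the sum of its letters. A word is \emph{balanced} if the weights of any two subwords of equal finite length differ by at most one. An infinite word is \emph{aperiodic} if it has no periodic infinite tail, on the left or on the right. As in \cite{DMP}, a \emph{Sturmian} word is a balanced aperiodic word.

Let $0<\theta<1$ be irrational. Follow the ray $t\mapsto(t\theta,t(1-\theta))$, $t>0$, and write $b$ or $a$ whenever it crosses a vertical or a horizontal line of the integer grid, respectively. The words $c_\theta$ so obtained are the \emph{characteristic Sturmian words}. At time $t=n+1$, the ray has crossed $\lfloor(n+1)\theta\rfloor$ vertical lines and $\lfloor(n+1)(1-\theta)\rfloor$ horizontal lines, which makes $n$ lines in all. Hence, for all $n\ge0$,
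\begin{equation}\label{eq:char}
\text{the first $n$ letters of $c_\theta$ have weight $\lfloor(n+1)\theta\rfloor$.}
\end{equation}

We will recognize these words by means of the following classical fact (compare \cite{GLL}).

\begin{lemma}\label{lem:floor}
For $g:\mathbb Z_{>0}\to\mathbb Z$, the following are equivalent:
\begin{enumerate}
\item $g(m+n)-g(m)-g(n)\in\{0,1\}$ for all $m,n\ge1$, and the sequence of differences $g(n+1)-g(n)$ is not eventually periodic.
\item There is an irrational number $\theta$ with $g(n)=\lfloor n\theta\rfloor$ for all $n\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (1). Then $g$ is superadditive and $g+1$ is subadditive, so $mg(n)\le g(mn)<n(g(m)+1)$. That is,
\[
\frac{g(n)}{n}<\frac{g(m)+1}{m}\qquad\text{for all }m,n\ge1.
\]
For $\theta=\sup_n g(n)/n$ we get $g(n)\le n\theta\le g(n)+1$. If the supremum is attained, the second inequality is strict for all $n$, so $g(n)=\lfloor n\theta\rfloor$. Otherwise the first is strict for all $n$, so $g(n)=\lceil n\theta\rceil-1$. In either case, a rational $\theta$ would make the differences periodic. Thus $\theta$ is irrational, and the two formulas agree.

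Conversely, $\lfloor r+s\rfloor-\lfloor r\rfloor-\lfloor s\rfloor\in\{0,1\}$ for all real $r,s$, and eventually periodic differences would make $\theta=\lim g(n)/n$ rational.
\end{proof}

\subsection{Alternating words}
To record how a one-sided string begins, we put an extra symbol in front of a word. Only the position of this symbol relative to $a$ and $b$ matters.

\begin{definition}
A \emph{marked word} is a sequence $w=(w_i)_{i\in J}$ of one of two kinds:
\begin{enumerate}
\item a double-infinite binary word, with $J=\mathbb Z$;
\item a right-infinite binary word $w_1w_2\cdots$ preceded by a \emph{marker} $w_0\in\{-\frac12,\frac12,\frac32\}$, with $J=\mathbb Z_{\ge0}$.
\end{enumerate}
For $n\ge1$, an index $i\in J$ is an \emph{$n$-rise} if $w_i<w_{i+n}$, and an \emph{$n$-fall} if $w_i>w_{i+n}$. We call $w$ \emph{alternating} if, for every $n\geq 1$, there is an $n$-fall between any two $n$-rises, and an $n$-rise between any two $n$-falls.
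\end{definition}

The position of a marker is always an $n$-rise or an $n$-fall. Moreover, $w$ is aperiodic if and only if, for every $n$, each infinite interval of $J$ contains an $n$-rise or an $n$-fall.

\begin{example}
Take $c_\theta=babbababba\cdots$, where $\theta=(\sqrt5-1)/2$, with the marker $\frac12$. Its first $2$-falls are $0,3,8$ and its first $2$-rises are $2,7$. With the marker $-\frac12$, both $0$ and $2$ are $2$-rises and no $2$-fall separates them, so the marked word is not alternating.
\end{example}

\begin{proposition}\label{prop:words}
Let $w$ be a marked word.
\begin{enumerate}
\item If $w$ is double-infinite, then it is alternating and aperiodic if and only if it is Sturmian.
\item If $w$ has marker $-\frac12$, $\frac12$ or $\frac32$, then it is alternating and aperiodic if and only if $w_1w_2\cdots$ equals $bc$, $c$ or $ac$, respectively, for some characteristic Sturmian word $c$.
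\end{enumerate}
\end{proposition}

\begin{proof}
For $i\in J$, let $h_n(i)=w_{i+1}+\dots+w_{i+n}$. Whenever $i-1\in J$, we have
\[
h_n(i)-h_n(i-1)=w_{i+n}-w_i .
\]
So $h_n$ steps up by one at an $n$-rise, steps down by one at an $n$-fall, and does not move otherwise. Its steps alternate if and only if it stays within two consecutive integers. This proves (1).

In the presence of a marker, alternation also prescribes the direction of the first step. It requires $h_n(i)-h_n(0)$ to stay in $\{-1,0\}$ if $0$ is an $n$-rise, and in $\{0,1\}$ if $0$ is an $n$-fall. Put $\varepsilon_n=1$ in the first case and $\varepsilon_n=0$ in the second, and let $H(n)=w_1+\dots+w_n$, with $H(0)=0$. Then $w$ is alternating if and only if
\begin{equation}\label{eq:H}
H(i+n)-H(i)-H(n)+\varepsilon_n\in\{0,1\}\qquad\text{for all }i\ge0,\ n\ge1.
\end{equation}
The case $i=0$ holds automatically. With the substitutions below, \eqref{eq:H} says precisely that $g(m+n)-g(m)-g(n)\in\{0,1\}$ for all $m,n\ge1$.
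\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|}
\hline
w_0&\varepsilon_n&g(n)&m\\ \hline
-\frac12&1&H(n)-1&i\\
\frac12&w_n&H(n-1)&i+1\\
\frac32&0&H(n)&i\\ \hline
\end{array}
\]
In each row, the differences of $g$ form a tail of $w$. By Lemma \ref{lem:floor}, $w$ is alternating and aperiodic if and only if $g(n)=\lfloor n\theta\rfloor$ for some irrational $\theta$. Necessarily $\theta=\lim H(n)/n$ lies in $(0,1)$. By \eqref{eq:char}, the equality $g(n)=\lfloor n\theta\rfloor$ means, in the three rows, that $w_1w_2\cdots$ is $bc_\theta$, $c_\theta$ and $ac_\theta$, respectively.
\end{proof}

\section{String modules over gentle algebras}\label{sec:strings}

\subsection*{Notations and conventions}
Let $k$ be any field and $A=kQ/I$ a gentle algebra. We compose paths from left to right and work with right modules. An arrow $\gamma$ goes from $s(\gamma)$ to $t(\gamma)$, and $e_x$ is the trivial path at a vertex $x$.

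A \emph{string} is a finite or infinite walk $w$ in $Q$, written in arrows and their formal inverses, such that no letter is followed by its inverse, and neither $w$ nor $w^{-1}$ contains a path in $I$. The successive visits of $w$ to the vertices of $Q$ are its \emph{nodes}. Two consecutive nodes are joined by a copy of an arrow, pointing forwards or backwards. At most one copy of a given arrow $\gamma$ leaves a node $p$, and at most one enters it. We denote the nodes at their other ends by $p\gamma$ and $p\gamma^{-1}$, respectively, when they exist.

The \emph{string module} $M(w)$ has the nodes as a basis. An arrow $\gamma$ sends $p$ to $p\gamma$, or to zero if this node does not exist. In particular, $M(w)\cong M(w^{-1})$.

\subsection*{Endomorphisms}
Let $f$ be a linear map from $M(w)$ to itself which preserves the space at each vertex, and write $f(p,q)$ for the coefficient of $q$ in $f(p)$. \emph{A coefficient involving a node that does not exist is read as zero.} Comparing the coefficients of $q$ in $f(p\gamma)$ and $f(p)\gamma$, we see that $f$ is $A$-linear if and only if
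\begin{equation}\label{eq:commute}
f(p\gamma,q)=f(p,q\gamma^{-1})
\end{equation}
for every arrow $\gamma$, every node $p$ over $s(\gamma)$ and every node $q$ over $t(\gamma)$.

\section{Double-Kronecker algebra}\label{sec:DK}

In this section, $A=kQ/I$ is given by
\[
Q=\xymatrix{1\ar@/^/[r]^{\alpha_1}\ar@/_/[r]_{\alpha_2}&2\ar@/^/[r]^{\beta_1}\ar@/_/[r]_{\beta_2}&3},
\qquad I=\langle\alpha_1\beta_1,\alpha_2\beta_2\rangle .
\]
Following \cite{DMP}, we put $a=\alpha_1^{-1}\alpha_2$ and $b=\beta_1\beta_2^{-1}$.

Call the four letters occurring in $a$ and $b$ \emph{positive}, and their inverses \emph{negative}. In a string, $\alpha_1^{-1}$ can only be followed by $\alpha_2$, and $\beta_1$ only by $\beta_2^{-1}$. Each of $\alpha_2$ and $\beta_2^{-1}$ can be followed by $\alpha_1^{-1}$ or $\beta_1$, and by nothing else. The automorphism $\sigma$ of $A$ which swaps the subscripts of the arrows exchanges positive and negative letters. Hence every string is entirely positive or entirely negative. Since twisting by $\sigma$ preserves endomorphism algebras, we may concentrate on positive strings.

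A positive double-infinite string is a word in the blocks $a$ and $b$. A positive right-infinite string is $w_0w_1w_2\cdots$, where $w_i\in\{a,b\}$ for $i\ge1$, and the block $w_0$ is $\alpha_2$, $e_2$ or $\beta_2^{-1}$, according as the string starts at $1$, $2$ or $3$. We regard these strings as marked words, by identifying
\[
\alpha_2<a<e_2<b<\beta_2^{-1}\qquad\text{with}\qquad-\tfrac12<0<\tfrac12<1<\tfrac32 .
\]

Fix such a string $w=(w_i)_{i\in J}$. Let $y_i$ be the last node of the block $w_i$. The $y_i$ form a basis of the space $V$ of $M(w)$ at vertex $2$. For a linear map $f:V\to V$, we write $f_{i,j}=f(y_i,y_j)$, which is zero by convention if an index is outside $J$.

\begin{lemma}\label{lem:matrix}
Restriction to $V$ identifies $\End_A(M(w))$ with the set of linear maps $f:V\to V$ such that, for all $i,j\in J$,
\begin{equation}\label{eq:rule}
\begin{aligned}
f_{i,j}&=f_{i-1,j-1}&&\text{if }w_i=w_j\in\{a,b\},\\
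f_{i,j}&=f_{i-1,j-1}=0&&\text{if }w_i<w_j.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The block $w_i$ has a node $u_i$ over $1$ when $w_i\le a$, and a node $v_i$ over $3$ when $w_i\ge b$. It then looks like
\[
y_{i-1}\xleftarrow{\ \alpha_1\ }u_i\xrightarrow{\ \alpha_2\ }y_i
\qquad\text{or}\qquad
y_{i-1}\xrightarrow{\ \beta_1\ }v_i\xleftarrow{\ \beta_2\ }y_i,
\]
without $y_{i-1}$ and its arrow if $w_i$ is the marker. So the equations \eqref{eq:commute} are the following, for $i,j\in J$:
\begin{align*}
\alpha_2:&\quad f(u_i,u_j)=f_{i,j}&&\text{if }w_i\le a;\\
\alpha_1:&\quad f(u_i,u_j)=f_{i-1,j-1}&&\text{if }w_i\le a\text{ and }j-1\in J;\\
\beta_2:&\quad f(v_i,v_j)=f_{i,j}&&\text{if }w_j\ge b;\\
\beta_1:&\quad f(v_i,v_j)=f_{i-1,j-1}&&\text{if }w_j\ge b\text{ and }i-1\in J.
\end{align*}
When both nodes on the left exist, the equations for $\alpha_2$ and $\beta_2$ just define $f$ at the vertices $1$ and $3$. We read off what remains for each pair $(i,j)$.

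If $w_i=w_j\in\{a,b\}$, what remains is $f_{i,j}=f_{i-1,j-1}$. If $w_i\le a<w_j$ or $w_i<b\le w_j$, then $u_j$ or $v_i$, respectively, does not exist, and we get $f_{i,j}=f_{i-1,j-1}=0$. The only other cases with $w_i<w_j$ are $(w_i,w_j)=(\alpha_2,a)$ and $(b,\beta_2^{-1})$. They give $f_{i,j}=f_{i-1,j-1}$, and the latter is zero by convention.

Finally, let $w_i>w_j$, or let both be the marker. If $w_i\le a$, then $w_j=\alpha_2$, so $u_j$ exists and $j-1\notin J$. If $w_j\ge b$, then $w_i=\beta_2^{-1}$, so $v_i$ exists and $i-1\notin J$. Thus no condition remains.
\end{proof}

The equations \eqref{eq:rule} never relate two different diagonals of the matrix, so we can solve them one diagonal at a time.

\begin{proposition}\label{prop:brick}
The module $M(w)$ is a brick if and only if $w$ is alternating and aperiodic. In that case, $\End_A(M(w))=k$.
\end{proposition}

\begin{proof}
On the main diagonal, \eqref{eq:rule} says that $f_{i,i}$ is constant. For $n\ge1$, split $J$ into intervals by making a cut just before each $n$-rise and each $n$-fall. (If there is a marker, this includes a cut at the left end of $J$.) On the diagonal $(f_{i,i+n})_{i\in J}$, the equations say exactly that the entries are constant on each interval, and zero on each interval that borders a rise cut. The same holds for $(f_{i+n,i})_{i\in J}$, with falls in place of rises.

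Now $w$ is alternating and aperiodic if and only if, for every $n$, every interval borders both a rise cut and a fall cut. In that case, all entries off the main diagonal vanish, and $f$ is a scalar.

Otherwise, for some $n$, some interval $K$ borders no rise cut or no fall cut. We obtain an endomorphism $f\ne0,1$ by sending $y_i\mapsto y_{i+n}$ for $i\in K$ in the first case, or $y_{i+n}\mapsto y_i$ for $i\in K$ in the second, and all other basis vectors of $V$ to zero. If $f$ kills some $y_i$, it is not invertible. If it kills none, then every vector in $(1-f)V$ has coordinate sum zero, so $1-f$ is not invertible. Hence $M(w)$ is not a brick.
\end{proof}

We can now deduce the classification. For a word $c$ in $a$ and $b$, note that $\sigma(c)$ is the same word written in $\sigma(a)=a^{-1}$ and $\sigma(b)=b^{-1}$.

\begin{theorem}[{\cite[Theorem 4.10]{DMP}}]\label{thm:main}
Let $w$ be an infinite string over the double-Kronecker gentle algebra $A$, and let $c$ range over the characteristic Sturmian words in $a$ and $b$. Then $M(w)$ is a brick in exactly the following cases:
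\begin{enumerate}
\item $w$ starts at $1$ and has the form $\alpha_2\,b\,c$ or $\alpha_1\,b^{-1}\sigma(c)$;
\item $w$ starts at $2$ and has the form $c$ or $\sigma(c)$;
\item $w$ starts at $3$ and has the form $\beta_2^{-1}a\,c$ or $\beta_1^{-1}a^{-1}\sigma(c)$;
\item $w$ is left-infinite and $w^{-1}$ is as in \textup{(1)}, \textup{(2)} or \textup{(3)};
\item $w$ is double-infinite and one of $w$, $w^{-1}$ is a Sturmian word in $a$ and $b$.
\end{enumerate}
In all these cases, $\End_A(M(w))=k$.
\end{theorem}

\begin{proof}
For positive right-infinite or double-infinite strings, combine Propositions \ref{prop:brick} and \ref{prop:words}. Applying $\sigma$ gives the negative right-infinite strings. The remaining strings are covered by $M(w)\cong M(w^{-1})$.
\end{proof}

\subsection*{Some related ideas in earlier work}
Several ingredients above are adapted from known ones. Comparing coefficients as in \eqref{eq:commute} is the standard route to Crawley-Boevey's graph maps \cite{C-B}, and the endomorphisms built in Proposition \ref{prop:brick} are graph maps. The order on the five blocks is modelled on the usual order on strings (see \cite{BR}). For double-infinite words, alternation rephrases the familiar condition that $asa$ and $bsb$ do not both occur \cite[Proposition 2.1.3]{Lo}, whose relevance to bricks was observed in \cite{DMP}. Proposition \ref{prop:words}(2) is a relative of the lexicographic characterizations of $ac$, $c$ and $bc$ surveyed in \cite{AG}. The proof of Lemma \ref{lem:floor} is a Fekete-type subadditivity argument, and the analogous statement for finite sequences is due to Graham, Lin and Lin \cite{GLL}.

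Our contribution is the use of a marker to reduce all three starting vertices to the one condition \eqref{eq:H}, which can be solved directly. In particular, the geometric argument of \cite[Proposition 4.9]{DMP} is replaced by the first row of the table in the proof of Proposition \ref{prop:words}.

\section{Pairs of bands with a single kiss}\label{sec:kiss}

We end with the configuration of \cite[Section 5]{DMP}. Let $A$ be any gentle algebra and $x$ a vertex. Let
\[
a=z\,\alpha_1^{-1}\cdots\alpha_2\qquad\text{and}\qquad b=z\,\beta_1\cdots\beta_2^{-1}
\]
be strings which visit $x$ at their two ends and nowhere else, and such that $aa$, $ab$, $ba$ and $bb$ are strings. Here $z$ is a possibly trivial string, and the $\alpha_i$ and $\beta_i$ are arrows.

A \emph{kiss} from a string $u$ to a string $v$ along $r$ consists of a substring $\gamma_1^{-1}r\gamma_2$ of $u$ and a substring $\gamma_3r\gamma_4^{-1}$ of $v$ or $v^{-1}$, where the $\gamma_i$ are arrows. We assume:
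\begin{itemize}
\item[(K)] for $u,v\in\{a,b\}$, there is no kiss from $u$ to $v$ along a string avoiding $x$.
\end{itemize}
This holds if $a$ and $b$ are brick-bands and the only kiss between these bands, in either direction, is the one along $z$. The assumption cannot be dropped. A kiss violating (K) gives an endomorphism with image $M(r)$ for every word containing both $a$ and $b$, so that no Sturmian word gives a brick.

\begin{theorem}\label{thm:general}
In this setting, let $w$ be an infinite word in $a$ and $b$.
\begin{enumerate}
\item A double-infinite $w$ gives a brick if and only if it is Sturmian.
\item A right-infinite $w$ gives a brick if and only if it is characteristic Sturmian.
\item A left-infinite $w=\cdots w_2w_1$ gives a brick if and only if there is a characteristic Sturmian word $c$ such that $w_1w_2\cdots$ equals $c$, $bc$ or $ac$, according as $z$ is trivial, begins with an arrow, or begins with an inverse arrow.
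\end{enumerate}
\end{theorem}

\begin{proof}
Number the nodes over $x$ so that the block $w_i$ lies between $y_{i-1}$ and $y_i$, with $y_0$ the end node if $w$ is one-sided. Let $V$ be their span. It suffices to establish Lemma \ref{lem:matrix} for the appropriate marker. Indeed, the proof of Proposition \ref{prop:brick} uses nothing else, and Proposition \ref{prop:words} then gives the result.

Consider the pairs $(p,q)$ of nodes over a common vertex, and link $(p,q)$ to $(p\gamma,q\gamma)$ whenever both of the latter nodes exist. This organizes the pairs into \emph{chains}, each tracing two occurrences of one substring, up to inversion. The arrows at $p$ or $q$ which take no part in a link of $(p,q)$ occur only at the ends of a chain. Call such an end \emph{blocked} if one of these arrows enters $p$ or leaves $q$. Then \eqref{eq:commute} says exactly that $f(p,q)$ is constant on each chain, and zero on each chain with a blocked end.

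On a chain avoiding $x$, each of $p$ and $q$ stays in the interior of one block. If neither end were blocked, the chain would be a kiss violating (K). So $f$ vanishes on these chains.

Every other chain contains a pair $(y_i,y_j)$. On it, $p$ and $q$ move in the same direction, because the first letter of a block is never inverse to the last letter of a block. If $w_i=w_j$, a chain runs through these two blocks and joins $(y_{i-1},y_{j-1})$ to $(y_i,y_j)$. If $w_i\ne w_j$, the chain through their first nodes stops on the right after $z$, at the arrows $\alpha_1,\beta_1$. The chain through their last nodes stops on the left at once, at the arrows $\alpha_2,\beta_2$. At these two ends, the $\alpha$'s enter and the $\beta$'s leave. So both ends are blocked if $(w_i,w_j)=(a,b)$, and neither is blocked if $(w_i,w_j)=(b,a)$. This gives \eqref{eq:rule} away from the marker.

Let $w$ be one-sided and $j\ge1$. The arrow of the block $w_j$ at $y_j$ has no counterpart at $y_0$. It forces $f_{0,j}=0$ if it leaves $y_j$, and $f_{j,0}=0$ if it enters $y_j$. If $w$ is right-infinite or $z$ is trivial, this arrow leaves $y_j$ exactly when $w_j=b$, which gives \eqref{eq:rule} for the marker $\frac12$. Otherwise it comes from the first letter of $z$. It then always leaves $y_j$ if that letter is an arrow, and always enters $y_j$ if it is an inverse arrow. This gives the markers $-\frac12$ and $\frac32$, respectively.

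All ends of chains are now accounted for, so a linear map $V\to V$ satisfying \eqref{eq:rule} extends uniquely along the chains to a solution of \eqref{eq:commute}. For $p$ in the block $w_i$, the sum $f(p)$ is finite, since it only involves blocks adjacent to nodes occurring in $f(y_{i-1})$ or $f(y_i)$.
\end{proof}

\begin{remark}
Parts (1) and (2), and part (3) for trivial $z$, agree with the last theorem of \cite{DMP}. There, the condition in (3) is given as $w_1w_2\cdots=c$ for every $z$. To see directly that this needs to be changed, take arrows
\[
\alpha_1:1\to x',\quad\alpha_2:1\to x,\quad z:x\to x',\quad\beta_1:x'\to3,\quad\beta_2:x\to3,
\]
with relations $\alpha_1\beta_1$ and $\alpha_2\beta_2$, and let $a=z\alpha_1^{-1}\alpha_2$ and $b=z\beta_1\beta_2^{-1}$. Let $w$ be the reversal of a characteristic Sturmian word beginning with $a$. The simple module at $x$ is a submodule of $M(w)$, at the last node. It is also a quotient of $M(w)$, at the end of any block $b$. Hence $M(w)$ is not a brick.
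\end{remark}

\end{document}
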